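\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Q}{\mathcal{Q}}

\title{Cycles of a prescribed length with all diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every odd $\ell\ge 53$, the cycle of length $2\ell$ with all its diagonals has Tur\'an number $\Theta(n^{3/2})$. This strengthens the theorem of Brada\v{c}, Methuku, and Sudakov, who answered a question of Erd\H{o}s from 1975 by showing that $Cn^{3/2}$ edges force such a cycle of some unspecified length.

The proof applies the Cauchy--Schwarz method of Kim, Lee, Liu, and Tran to closed walks in which each step can be realized with either parity. It does not use expanders.
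\end{abstract}

\section{Introduction}
In a cycle of length $2\ell$, a \emph{diagonal} is a chord joining two vertices at distance $\ell$ along the cycle. Adding all $\ell$ diagonals gives a $3$-regular graph $M_\ell$, also known as a M\"obius ladder. How many edges force a graph to contain a cycle with all diagonals? The question goes back to Erd\H{o}s~\cite{E75}. As usual, $\ex(n,\mathcal H)$ denotes the largest number of edges in an $n$-vertex graph containing no member of a family $\mathcal H$, and we write $\ex(n,H)$ when $\mathcal H=\{H\}$.

The problem has two forms, depending on whether the length is specified. In the first, one forbids the whole family $\mathcal M=\{M_\ell:\ell\ge3\}$. Every $M_\ell$ contains a $4$-cycle, so $\ex(n,\mathcal M)=\Omega(n^{3/2})$ by~\cite{B66,ERS66}, and $M_3=K_{3,3}$ gives $\ex(n,\mathcal M)=O(n^{5/3})$. This gap was closed by Brada\v{c}, Methuku, and Sudakov~\cite{BMS}, who proved that $\ex(n,\mathcal M)=\Theta(n^{3/2})$. Their argument goes through sublinear expanders and does not bound the length of the cycle by a constant.

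The second form asks for $\ex(n,M_\ell)$ with $\ell$ fixed. If $\ell$ is even, then $M_\ell$ is not bipartite and the answer is quadratic. For $\ell=3$ it is $\Theta(n^{5/3})$~\cite{B66,KST54}. For odd $\ell\ge5$, general results on bipartite graphs of bounded degree give $O(n^{5/3})$~\cite{AKS03,F91} and $o(n^{5/3})$~\cite{ST20}. As far as we know, it has remained open whether $\ex(n,M_\ell)=O(n^{3/2})$ holds for even one value of $\ell$. We show that it holds for all but finitely many odd $\ell$.

\begin{theorem}\label{thm:mobius}
For every odd $\ell\ge53$, we have $\ex(n,M_\ell)=\Theta(n^{3/2})$.
\end{theorem}

In particular, the main theorem of~\cite{BMS} holds with a cycle of bounded length.

\begin{corollary}\label{cor:erdos}
There is a constant $C$ such that every graph with $n$ vertices and at least $Cn^{3/2}$ edges contains a cycle of length $106$ with all diagonals.
\end{corollary}

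Our proof treats two families at once. The \emph{closed ladder} $L_\ell$ has vertices $a_i,b_i$ for $i\in\mathbb Z_\ell$ and edges $a_ib_i$, $a_ib_{i+1}$, $a_{i+1}b_i$. It is isomorphic to $M_\ell$ if $\ell$ is odd, and to the prism $C_\ell\,\square\,K_2$ if $\ell$ is even.

\begin{theorem}\label{thm:ladder}
There is an absolute constant $C$ such that, if $\ell\ge52$ and $n$ is sufficiently large in terms of $\ell$, then every $n$-vertex graph with at least $C\sqrt{\ell}\,n^{3/2}$ edges contains $L_\ell$.
\end{theorem}

The new content lies in the odd case. For prisms, Gao, Janzer, Liu, and Xu~\cite{GJLX} proved the bound $O(n^{3/2})$ for every even $\ell\ge8$. Their work followed Janzer's construction~\cite{J23b} of $3$-regular graphs with Tur\'an number $O(n^{4/3+\varepsilon})$.

Both~\cite{BMS} and~\cite{GJLX} consider the auxiliary graph on $E(G)$ in which opposite edges of a $4$-cycle are adjacent. A copy of $L_\ell$ is an $\ell$-cycle in this graph whose members are pairwise disjoint edges of $G$. To secure the disjointness we use the method of Kim, Lee, Liu, and Tran~\cite{KLLT}, which builds on that of Janzer~\cite{J23a}. The Cauchy--Schwarz inequality bounds every type of degenerate closed walk in terms of the simplest type, and log-convexity then shows that not all closed walks can be degenerate.

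This method reflects one half of a walk onto the other, so it produces only even cycles. We get around this by changing what a step is. Our steps are configurations on eight vertices in which two edges are joined both by a ladder of length two and by a ladder of length three. An even cycle of such steps contains closed ladders of both parities. The main task is to find a family of these configurations that is not concentrated on any vertex, and here the same use of Cauchy--Schwarz appears a second time.

\section{The key closed-walk inequality}
Throughout, $G$ is a bipartite graph with parts $A$ and $B$. A \emph{ladder of length $m$} is a sequence of pairwise disjoint edges $a_0b_0,\dots,a_mb_m$, called \emph{rungs}, with $a_i\in A$, $b_i\in B$, and $a_ib_{i+1},a_{i+1}b_i\in E(G)$ for all $i<m$.

A \emph{switch} is a tuple $\sigma=(u,v;b_1,a_1,b_2,a_2,b_3,a_3)$ of eight distinct vertices such that $u\in A$, $uv\in E(G)$, each $a_i$ is adjacent to $v$, each $b_i$ is adjacent to $u$, and $b_1a_1b_2a_2b_3a_3$ is a path. (Finding a tree between the neighborhoods of the ends of an edge is a device of Erd\H{o}s and Simonovits~\cite{ES70}.) We write $V(\sigma)$ for the vertex set of $\sigma$ and call $a_1b_1$ and $a_3b_3$ its \emph{ends}. The point of the definition is that both
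\begin{equation}\label{eq:two}
a_1b_1,\ uv,\ a_3b_3\qquad\text{and}\qquad a_1b_1,\ ub_2,\ a_2v,\ a_3b_3
\end{equation}
are ladders. For the second one, the three consecutive pairs of rungs are joined by $\{a_1b_2,ub_1\}$, $\{uv,a_2b_2\}$, and $\{a_2b_3,a_3v\}$.

Consider a family of switches with positive weights $\mu(\sigma)$. For an edge $e$ and a vertex $w\notin e$, let $\mu(e)$ be the total weight of the switches having $e$ as an end, and let $\mu(e,w)$ be the total weight of those among them that contain $w$. The family is \emph{$\theta$-spread} if $\mu(e,w)\le\theta\mu(e)$ for all such $e$ and $w$. The following lemma adapts~\cite[Lemma~2.1]{KLLT}. We normalize walks by degrees, as Janzer and Sudakov~\cite{JS} do.

\begin{lemma}\label{lem:key}
Let $k$ and $\ell$ be positive integers with $4k\le\ell\le6k$. If $G$ is $L_\ell$-free and has a nonempty $\theta$-spread family of switches, then
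\[
(192k^4\theta)^k\,e(G)\ge1.
\]
\end{lemma}
\begin{proof}
Let $X$ be the set of edges $e$ with $\mu(e)>0$. A \emph{step} from $e$ to $f$ is a triple $(e,\sigma,f)$, where $\sigma$ is a switch of the family whose ends are $e$ and $f$, in either order. Its weight is $\mu(\sigma)/\sqrt{\mu(e)\mu(f)}$. A \emph{walk} is a sequence of consecutive steps, weighted by the product of their weights.

Let $W$ be the symmetric $X\times X$ matrix whose $(e,f)$-entry is the total weight of the steps from $e$ to $f$. The vector $\xi$ given by $\xi(e)=\sqrt{\mu(e)}$ satisfies $W\xi=\xi$. Hence $h_j:=\tr W^{2j}$, which is the total weight of the closed walks of length $2j$, is at least $1$. Also $h_0=|X|\le e(G)$.

Call a closed walk $e_0\sigma_1e_1\dots\sigma_{2k}e_{2k}$, where $e_{2k}=e_0$, \emph{degenerate} if two of the sets $V(\sigma_i)\setminus e_{i-1}$ intersect. Suppose that some closed walk is not degenerate. Choose the longer ladder of~\eqref{eq:two} in $\ell-4k$ of its $2k$ switches and the shorter one in the others. These ladders fit together into a copy of $L_\ell$, a contradiction. So every closed walk of length $2k$ is degenerate.

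For $1\le s\le k$, let $D_s$ be the total weight of the closed walks in which $V(\sigma_1)\setminus e_0$ meets $V(\sigma_{2k+1-s})$. Any two positions are at cyclic distance at most $k$, so each degenerate walk has a rotation counted by some $D_s$. Thus
\begin{equation}\label{eq:union}
h_k\le2k\sum_{s=1}^kD_s.
\end{equation}
Let $\alpha(e,f,w)$ be the total weight of the walks of length $k$ from $e$ to $f$ whose first switch $\sigma$ satisfies $w\in V(\sigma)\setminus e$, and put $U=\sum_{e,f,w}\alpha(e,f,w)^2$. This quantity measures the simplest degeneracy, where two consecutive switches share a vertex outside their common end.

\begin{claim}\label{cl:reflect}
For $1\le s\le k$, we have $D_s^2\le8h_kU$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $\beta(e,f,w)$ be the total weight of the walks of length $k$ from $e$ to $f$ whose $s$-th switch contains $w$. Cutting a closed walk at $e_0$ and $e_k$ and reversing its second half shows that
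\[
D_s\le\sum_{e,f,w}\alpha(e,f,w)\beta(e,f,w).
\]
Since $\beta(e,f,w)\le W^k(e,f)$ and $\sum_w\beta(e,f,w)=8W^k(e,f)$, we have $\sum_{e,f,w}\beta(e,f,w)^2\le8h_k$. The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{claim}\label{cl:local}
$U\le6\theta h_{k-1}$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $T_w(e,f)$ be the total weight of the steps $(e,\sigma,f)$ with $w\in V(\sigma)\setminus e$. Then $\alpha(e,f,w)$ is the $(e,f)$-entry of $T_wW^{k-1}$, and so
\[
U=\tr\big(W^{k-1}PW^{k-1}\big),\qquad\text{where }P=\sum_wT_w^{\mathsf T}T_w.
\]
As the family is $\theta$-spread, $T_w\xi\le\theta\xi$ coordinatewise. Moreover, $\sum_wT_w=6W$. Therefore $P\xi\le6\theta\xi$. The matrix $P$ is symmetric with nonnegative entries and $\xi$ is positive, so $P$ has operator norm at most $6\theta$. This gives $U\le6\theta\tr W^{2k-2}$.
\end{proof}

By~\eqref{eq:union} and the two claims, $h_k\le2k^2\sqrt{48\theta h_kh_{k-1}}$, that is, $h_k/h_{k-1}\le192k^4\theta$. Applying Cauchy--Schwarz to the eigenvalues of $W$ gives $h_j^2\le h_{j-1}h_{j+1}$, so the ratios $h_j/h_{j-1}$ are nondecreasing. Hence
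\[
1\le h_k=h_0\prod_{j=1}^k\frac{h_j}{h_{j-1}}\le(192k^4\theta)^k\,e(G).\qedhere
\]
\end{proof}

\section{Regularization}
Write $d(x,y)=|N(x)\cap N(y)|$, so that $d(x,x)$ is the degree of $x$. Imagine that $G$ is $\Delta$-regular and that any two distinct vertices in the same part have about $K$ common neighbors, where $K$ is a large constant. Then each edge is an end of $\Theta(\Delta)$ switches, and prescribing one more vertex leaves only $O(1)$ of them. The family of all switches is then $O(1/\Delta)$-spread, which is more than Lemma~\ref{lem:key} needs.

In general, both degrees and codegrees can be far from uniform. For the degrees we use the following case of a lemma of Jiang and Seiver~\cite{JS12}, which refines one of Erd\H{o}s and Simonovits~\cite{ES70}.

\begin{lemma}[\cite{JS12}]\label{lem:JS}
Let $c\ge1$ and let $n$ be sufficiently large. Every $n$-vertex graph with at least $cn^{3/2}$ edges has a subgraph with $m\ge n^{1/12}$ vertices and at least $\frac{2c}{5}m^{3/2}$ edges whose maximum degree is at most $640$ times its minimum degree.
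\end{lemma}

Large codegrees are limited by the absence of $L_\ell$. The next lemma is a variant of the argument for $4$-cycles with a diagonal of large codegree in~\cite{GJLX}. We include a proof.

\begin{lemma}\label{lem:codeg}
Let $\ell\ge3$ and let $G$ be an $L_\ell$-free bipartite graph with maximum degree at most $\Delta$. Then, for every edge $uv$ and every $X\subseteq N(v)$,
\[
\sum_{x\in X}d(u,x)\le3\ell\Delta+|X|\sqrt{\ell\Delta}.
\]
\end{lemma}
\begin{proof}
Let $H$ be the subgraph of $G$ between $X\setminus\{u\}$ and $Y=N(u)\setminus\{v\}$. It contains no ladder with $\ell-1$ rungs, since adding the rung $uv$ would give a copy of $L_\ell$.

In a subgraph of $H$, call a pair of distinct vertices of $X$ \emph{rich} if they have at least $\ell$ common neighbors in that subgraph. Every subgraph with at least one edge has an edge $xy$, with $x\in X$, such that fewer than $\ell$ neighbors of $y$ form a rich pair with $x$. Otherwise we could build a ladder with $\ell-1$ rungs greedily: from the last rung $xy$, choose an unused neighbor $x'$ of $y$ with $\{x,x'\}$ rich, and then an unused common neighbor of $x$ and $x'$.

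Delete such edges one at a time until none remains, and count the paths $xyx'$ with $y\in Y$ as they are destroyed. Each deletion destroys at most $\ell$ paths whose endpoints are rich at that moment. For each pair $\{x,x'\}$, at most $\ell$ paths are destroyed while the pair is not rich. Thus $\sum_{y\in Y}\binom{d_H(y)}2\le\ell e(H)+\ell\binom{|X|}2$. As $|Y|\le\Delta$, Cauchy--Schwarz gives
\[
\frac{e(H)^2}{\Delta}\le\sum_{y\in Y}d_H(y)^2\le(2\ell+1)e(H)+\ell|X|^2,
\]
whence $e(H)\le(2\ell+1)\Delta+|X|\sqrt{\ell\Delta}$. The sum in the statement is at most $e(H)+|X|+\Delta\le e(H)+2\Delta$, and the lemma follows.
\end{proof}

We can now produce a spread family without any assumption on codegrees.

\begin{lemma}\label{lem:spread}
There is an absolute constant $C_0\ge1$ such that the following holds whenever $\ell\ge3$ and $\Delta$ is sufficiently large in terms of $\ell$. Let $G$ be an $L_\ell$-free bipartite graph on $n\le\Delta^2/(C_0\ell)$ vertices, all of whose degrees lie between $\Delta/640$ and $\Delta$. Then $G$ has a nonempty $24\Delta^{-0.235}$-spread family of switches.
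\end{lemma}
\begin{proof}
A \emph{square} is a tuple $(u,v,a,b)\in A\times B\times A\times B$, with repetitions allowed, such that $uv,va,ab,bu\in E(G)$. By two applications of Cauchy--Schwarz, the number $Q$ of squares satisfies
\[
Q=\sum_{v,b\in B}d(v,b)^2\ge\frac{e(G)^4}{|A|^2|B|^2}\ge\Big(\frac{\Delta}{1280}\Big)^4.
\]
Hence $\eta:=\ell n\Delta^2/Q\le1280^4/C_0$, which we can make smaller than any given absolute constant. All constants implicit in $O(\cdot)$ below are absolute.

Call two vertices $x,y$ \emph{twins} if $d(x,y)>\Delta^{0.755}$. Every vertex is its own twin, so vertices that are not twins are distinct. Say that $x,y\in N(v)$ are \emph{$v$-related} if some vertex of $N(v)$ is a twin of both. In particular, twins in $N(v)$ are $v$-related.

\begin{claim}\label{cl:related}
There are at most $4\eta Q$ squares $(u,v,a,b)$ in which $u$ and $a$ are $v$-related.
\end{claim}
\begin{proof}[Proof of the claim]
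Let $x\in N(v)$ and apply Lemma~\ref{lem:codeg} to the edge $xv$ and the set of twins of $x$ in $N(v)$. As $\Delta$ is large, there are at most $6\ell\Delta^{0.245}$ such twins. So, for each edge $uv$, at most $36\ell^2\Delta^{0.49}$ vertices $a$ are $v$-related to $u$. By Lemma~\ref{lem:codeg} again, the sum of $d(u,a)$ over these $a$ is at most
\[
3\ell\Delta+36\ell^{5/2}\Delta^{0.99}\le4\ell\Delta.
\]
Summing over the at most $n\Delta$ edges $uv$ proves the claim.
\end{proof}

We next define a random tuple, which will usually be a switch. By the pigeonhole principle, there are $\lambda_A,\lambda_B\ge1$ such that the set $\Q$ of squares $(u,v,a,b)$ with
\[
\lambda_A\le d(u,a)\le\lambda_A\Delta^{0.01}\qquad\text{and}\qquad\lambda_B\le d(v,b)\le\lambda_B\Delta^{0.01}
\]
has size $|\Q|\ge10^{-4}Q$. For an edge $uv$, let $H_{uv}$ be the graph formed by the edges $ab$ with $(u,v,a,b)\in\Q$, and let $d_{uv}(\cdot)$ denote degrees in $H_{uv}$. Choose $(u,v,a_1,b_1)\in\Q$ uniformly at random, and let $b_2,a_2,b_3,a_3$ be the next four vertices of a simple random walk in $H_{uv}$ from $a_1$. Each possible outcome $(u,v;b_1,a_1,b_2,a_2,b_3,a_3)$ has probability
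\[
\frac{1}{|\Q|\,d_{uv}(a_1)\,d_{uv}(b_2)\,d_{uv}(a_2)\,d_{uv}(b_3)}.
\]
Thus each of the five edges of the walk, together with $uv$, is a uniformly random member of $\Q$. Moreover, reading the walk backwards gives the same experiment with $A$ and $B$ exchanged.

Call the outcome \emph{good} if it has the following two properties:
\begin{itemize}
\item[(1)] no two of $u,a_1,a_2,a_3$ are twins, and no two of $v,b_1,b_2,b_3$ are twins;
\item[(2)] $d_{uv}(a_i)\ge10^{-6}\lambda_A$ and $d_{uv}(b_i)\ge10^{-6}\lambda_B$ for $i=1,2,3$.
\end{itemize}
By (1), a good outcome is a switch.

\begin{claim}\label{cl:good}
The outcome is good with probability at least $0.94-O(\sqrt\eta)$.
\end{claim}
\begin{proof}[Proof of the claim]
By symmetry, it suffices to consider the first half of (1) and the second half of (2).

If $(u,v,a,b)\in\Q$ and $d_{uv}(b)<10^{-6}\lambda_B$, then $d_{uv}(b)<10^{-6}d(v,b)$. Given $v$ and $b$, there are $d(v,b)$ choices for $u$. So the number of such squares is at most $10^{-6}\sum_{v,b}d(v,b)^2\le|\Q|/100$. Each of the six conditions in (2) therefore fails with probability at most $0.01$.

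By Claim~\ref{cl:related}, the probability that $u$ and $a_i$ are twins is at most $4\eta Q/|\Q|=O(\eta)$. It remains to consider $a_i$ and $a_j$ with $i<j$. For $v,b\in B$, let $\rho(v,b)$ be the number of ordered pairs of $v$-related vertices, possibly equal, in $N(v)\cap N(b)$. Claim~\ref{cl:related} says that $\sum_{v,b}\rho(v,b)\le4\eta Q$.

Condition on $u$, $v$, and the part of the walk from $b_{i+1}$ onwards. This fixes $a_j$, while $a_i$ is a uniformly random neighbor of $b_{i+1}$ in $H_{uv}$. Any two twins of $a_j$ among these neighbors are $v$-related, because $a_j\in N(v)$. Hence there are at most $\sqrt{\rho(v,b_{i+1})}$ such twins. The triple $(u,v,b_{i+1})$ takes a given value $(u,v,b)$ with probability $d_{uv}(b)/|\Q|$. By the Cauchy--Schwarz inequality, the probability that $a_i$ and $a_j$ are twins is at most
\[
\frac1{|\Q|}\sum_{v,b}d(v,b)\sqrt{\rho(v,b)}\le\frac{\sqrt{Q\cdot4\eta Q}}{|\Q|}=O(\sqrt\eta).\qedhere
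\]
\end{proof}

\begin{claim}\label{cl:avoid}
For each edge $e$, let $Z(e)$ be a set of at most $\Delta^{0.235}$ vertices outside $e$. The probability that the outcome is good and meets $Z(a_1b_1)\cup Z(a_3b_3)$ is $O(\eta)$.
\end{claim}
\begin{proof}[Proof of the claim]
By symmetry, we only consider $Z(a_1b_1)$. There are at most $n\Delta^{1.235}$ ways to fix the edge $a_1b_1$ and a vertex $w\in Z(a_1b_1)$. We fix them and bound the probability that a good outcome starts with this edge and contains $w$.

Suppose that $w\in A$. By (1), we may assume that $w$ is not a twin of $a_1$. Each of $u,a_2,a_3$ is adjacent to $v$, so $v$ lies in $N(a_1)\cap N(w)$, which leaves at most $\Delta^{0.755}$ choices for $v$. The case $u=w$ thus contributes at most $\Delta^{0.755}/|\Q|$.

Now consider the case $a_j=w$ with $j\in\{2,3\}$. Given $v$, there are at most $\lambda_B\Delta^{0.01}$ vertices $u$ with $(u,v,a_1,b_1)\in\Q$, since $u\in N(v)\cap N(b_1)$. Given $u$ as well, the probability that $d_{uv}(b_j)\ge10^{-6}\lambda_B$ and the walk moves from $b_j$ to $w$ is at most $10^6/\lambda_B$. So this case contributes $O(\Delta^{0.765}/|\Q|)$.

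If $w\in B$, we argue in the same way. We may assume that $w$ is not a twin of $b_1$, so there are at most $\Delta^{0.755}$ choices for $u\in N(b_1)\cap N(w)$. The case $v=w$ contributes at most $\Delta^{0.755}/|\Q|$. For $b_j=w$ with $j\in\{2,3\}$, there are at most $\lambda_A\Delta^{0.01}$ choices for $v\in N(u)\cap N(a_1)$, and the move from $a_{j-1}$ to $w$ contributes a factor of at most $10^6/\lambda_A$.

In total, the probability is $O(n\Delta^{1.235}\cdot\Delta^{0.765}/|\Q|)=O(n\Delta^2/Q)=O(\eta)$.
\end{proof}

To finish the proof, weight each good switch $\sigma$ by its probability $\mu(\sigma)$, and define $\mu(e)$ and $\mu(e,w)$ for this family. Let
\[
Z(e)=\{w\notin e:\ \mu(e,w)>6\Delta^{-0.235}\mu(e)\}.
\]
Since $\sum_{w\notin e}\mu(e,w)=6\mu(e)$, we have $|Z(e)|\le\Delta^{0.235}$. Discard every switch that meets $Z(e)$ for one of its ends $e$. By Claims~\ref{cl:good} and~\ref{cl:avoid}, the remaining weight is at least $0.9$ if $C_0$ is large enough.

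Next, as long as there is an edge $e$ such that the remaining switches with end $e$ have positive total weight less than $\mu(e)/4$, discard all of them. This removes weight at most $\frac14\sum_e\mu(e)\le\frac12$, so some switches survive. If $e$ is an end of a surviving switch, then the survivors with end $e$ have weight at least $\mu(e)/4$. Those containing a given vertex $w\notin e$ have weight at most $6\Delta^{-0.235}\mu(e)$. The surviving family is therefore $24\Delta^{-0.235}$-spread.
\end{proof}

\section{Proofs of the main results}
It remains to combine the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
Let $C=3\sqrt{C_0}$, where $C_0$ is given by Lemma~\ref{lem:spread}. Suppose that there is an $L_\ell$-free graph with $n$ vertices and at least $C\sqrt\ell\,n^{3/2}$ edges. Pass to a bipartite subgraph with at least half of the edges and apply Lemma~\ref{lem:JS}. We obtain an $L_\ell$-free bipartite graph $G$ on $m\ge n^{1/12}$ vertices, with maximum degree
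\[
\Delta\ge\frac{2C}{5}\sqrt{\ell m}\ge\sqrt{C_0\ell m}
\]
and minimum degree at least $\Delta/640$. In particular, $\Delta$ tends to infinity with $n$, and $e(G)\le m\Delta\le\Delta^3$.

By Lemma~\ref{lem:spread}, $G$ has a nonempty $24\Delta^{-0.235}$-spread family of switches. Let $k=\lfloor\ell/4\rfloor$, so that $k\ge13$ and $4k\le\ell\le6k$. Lemma~\ref{lem:key} gives
\[
1\le\big(192k^4\cdot24\Delta^{-0.235}\big)^k\Delta^3=(4608k^4)^k\,\Delta^{3-0.235k}.
\]
Since $0.235k\ge3.055$, this is false for large $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mobius}]
For odd $\ell$, the sequence $a_0b_1a_2b_3\dots$, with indices modulo $\ell$, runs through all $2\ell$ vertices of $L_\ell$ before it closes up. On this cycle $a_i$ and $b_i$ are at distance $\ell$, so the edges $a_ib_i$ are exactly its diagonals. Thus $L_\ell\cong M_\ell$, and the upper bound follows from Theorem~\ref{thm:ladder}. The lower bound holds because $M_\ell$ contains $C_4$ and $\ex(n,C_4)=\Omega(n^{3/2})$~\cite{B66,ERS66}.
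\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:erdos}]
For large $n$, apply Theorem~\ref{thm:mobius} with $\ell=53$. Increasing $C$ makes the statement vacuous for the remaining values of $n$.
\end{proof}

Our results leave the order of $\ex(n,M_\ell)$ undetermined for odd $\ell$ with $5\le\ell\le51$. We have not tried to optimize the threshold $53$, but some threshold is needed, as $M_3=K_{3,3}$ shows. It would be interesting to find the smallest $\ell$ with $\ex(n,M_\ell)=O(n^{3/2})$, and to decide whether the factor $\sqrt\ell$ in Theorem~\ref{thm:ladder} can be removed.

\end{document}
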